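# Location of the Impurity-Induced Minimum of the Jamming Limit in Random Sequential Adsorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the jamming limit of random sequential adsorption as a function of the density $\rho$ of quenched impurities. For dimers and point impurities it is stationary at exactly $\rho=1/2$ on every regular lattice, in any dimension. On the square and honeycomb lattices, where the kinetics has no known solution, we prove that this point is the unique global minimum. For $k$-mers on a chain with preadsorbed $k'$-mers, we prove that the jamming limit has exactly one minimum when $k'<k$ and increases strictly when $k'>k$.

PACS numbers: 05.70.Ln, 68.43.-h

In random sequential adsorption (RSA), particles arrive at random positions and stick permanently unless they overlap something already present [1]. When the substrate carries impurities, the final fraction $\theta$ of sites occupied by particles or impurities need not be monotone in the impurity density $\rho$. Ben-Naim and Krapivsky [2] solved the chain with point impurities. Lee [3] extended the solution to $k'$-mer impurities and exhibited minima of $\theta$. For dimers and point impurities the minimum is at $\rho=1/2$, while for longer particles it was found numerically. Pastor-Satorras and Rubí [4] showed in the continuum that the initial slope changes sign with the difference of the two lengths, and Palacios et al. [5] treated correlated defects. The dimer problem is also solvable on Bethe lattices [6]. For lattices with loops there are truncation approximations [7] and simulations, which show a minimum on the square lattice [8–10]. We know of no earlier proof that this minimum exists, and of no exact determination of its position.

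Here we prove three statements. In the first two, the particles are dimers and each site is independently an impurity with probability $\rho$.

(i) On every periodic lattice of constant coordination number $z$, $\theta'(1/2)=0$.

(ii) On the square lattice,
$$\theta(\rho)\ge\theta(1/2)+10^{-3}(\rho-1/2)^2,\qquad 0\le\rho\le1. \tag{1}$$
The same holds on the honeycomb lattice and on every bipartite periodic lattice with $z=3$ and no cycle shorter than eight. On these three-coordinated lattices, $\theta$ is also strictly monotone on each side of $1/2$.

(iii) On the chain, let $k'$-mers be deposited by RSA up to coverage $\rho$, followed by $k$-mers, $k\ge2$, until jamming. If $k'<k$, then $\theta$ decreases strictly to a single interior minimum and then increases strictly. If $k'>k$, it increases strictly throughout.

Three standard inequalities for independent random variables will be used. Increasing functions are positively correlated (Harris [11]). The probability that several increasing events occur on disjoint sets of variables is at most the product of their probabilities (van den Berg and Kesten [12]). If each variable enters at most two of the functions $F_v\ge0$, then $E\prod F_v\le\prod(EF_v^2)^{1/2}$ (Finner [13]).

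We begin with (i). Put $\lambda=1-\rho$. A site is *clean* if it is not an impurity, and *free* if it is clean and not yet covered. Only the first attempt on each bond matters. We therefore let the bonds ring at independent times, uniform on $[0,1]$, and deposit a dimer when a bond with two free ends rings.

We work in a large periodic box of $N$ sites. One site influences another only along a path of increasing times [14], and the mean number of such paths of length $j$ ending at a given site is at most $z^j/j!$. Hence $\theta$ and $\theta'$ converge uniformly as the box grows. For the same reason, structures that wind around the box can be ignored below.

Let $V$ be the final number of free sites, so that $\theta=1-EV/N$. For a bond $e=xy$, let $f_{ab}$ be the mean of $V$ given the states $a,b$ of $x,y$, with 1 for clean and 0 for impurity. Let $f^\circ_{11}$ be the value of $f_{11}$ when the bond $e$ is deleted, and let $r_e$ be the probability that $x$ and $y$ then both remain free. Brackets denote averages over bonds, and $r=\langle r_e\rangle$.

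For fixed impurities, the bonds with two clean ends ring in uniformly random order. The mean of $V$ can thus be computed by conditioning on which of them rings first, or on which rings last. A bond that rings first acts as two impurities. A bond that rings last lowers $V$ by two if its ends are still free. Multiplying by the number of these bonds, averaging over the impurities and dividing by $\lambda^2$, we obtain
$$\langle f_{11}\rangle=\langle f_{00}\rangle=\langle f^\circ_{11}\rangle-2r. \tag{2}$$

The derivatives of $EV$ with respect to the probabilities that $x$ and $y$ are clean add up to
$$\lambda(2f_{11}-f_{10}-f_{01})+\rho(f_{10}+f_{01}-2f_{00}).$$
Summing over the $Nz/2$ bonds counts each site $z$ times. Equation (2) then gives
$$\frac{d\theta}{d\rho}=(2\rho-1)D,\qquad D=\left\langle\tfrac12(f_{10}+f_{01})-f_{00}\right\rangle, \tag{3}$$
which proves (i).

Regularity alone does not fix the sign of $D$. On a single triangle, for example, $\theta$ is monotone. To study the sign on a bipartite lattice, we use the familiar fact that changing one site alters a greedy matching along one alternating path [15].

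Delete $e$ and run the four systems 00, 10, 01, 11 with the same times and the same other impurities. From now on "free" refers to system 00. System 10 differs from 00 at exactly one site, which we call a *walker*. It starts at $x$ and jumps whenever a bond joining it to a free site rings. It represents an extra vacancy on the sublattice of $x$ and a missing vacancy on the other sublattice. A site that it has left is never free again. System 01 gives a second walker, starting at $y$.

Say that the walkers *collide* the first time a bond joining them rings. Until then, system 11 carries both discrepancies. At a collision the walkers are on opposite sublattices, so both vacancies are extra or both are missing. In either case systems 11 and 00 agree from then on. In the second case the walkers exchange places, so in either case both represent extra vacancies immediately afterwards.

Consequently $\tfrac12(V_{10}+V_{01}-V_{00}-V_{11})$ vanishes if there is no collision. After a collision it equals 1 if neither walker moves again, is nonnegative if only one does, and is at least $-1$ otherwise. Let $p_+$ be the probability of a collision after which neither moves, and $p_-$ that of a collision after which both move, each averaged over $e$. By Eq. (2),
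$$D\ge r+p_+-p_-. \tag{4}$$
On the chain there are no collisions and $D=r=e^{-2\lambda}$, in agreement with the solution $\theta=1-\lambda e^{-2\lambda}$ of Refs. [2,3].

At a collision, the two trajectories, the collision bond and $e$ form a cycle of some length $n$. The times of its $n-1$ bonds other than $e$ increase from both ends toward the collision bond, which allows $2^{n-2}$ orders. In the event defining $p_-$, the walkers next jump to two sites $w,w'$ off the cycle, in either order. If $c_n$ is the number of $n$-cycles through $e$, then
$$p_-\le(z-2)^2\sum_n\frac{\langle c_n\rangle\,2^{n-1}\lambda^n}{(n+1)!}. \tag{5}$$

To bound $r$ from below, let $v$ be a neighbor of the pair $\{x,y\}$, and call the bond joining $v$ to the pair its *inner bond*. Another neighbor $u$ of $v$ *rescues* $v$ if $u$ is clean and $uv$ rings before the inner bond of $v$ and before every other bond at $u$. Call $v$ *safe* if it is an impurity or is rescued. A safe site is not free when its inner bond rings. If all neighbors are safe, neither walker moves, and $x,y$ remain uncovered in system 11.

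This settles the three-coordinated lattices in (ii). Each of the four neighbors has two possible rescuers and is safe with probability
$$1-\lambda\int_0^1\left[1-\lambda\frac{1-(1-t)^3}{3}\right]^2dt=\rho+\frac{\lambda^2}{2}-\frac{\lambda^3}{14}\ge\frac37 .$$
There is no cycle shorter than six, so the four events share only the times of bonds between rescuers. They are increasing in these times, and Harris's inequality gives $r\ge(3/7)^4>0.033$.

In Eq. (5) we use $c_n\le2^{n-2}$, together with $c_6=2$ and $c_8=0$ for the honeycomb lattice. This gives $p_-<0.017$ for the honeycomb lattice and $p_-<0.027$ for the others. Thus $D>0.006$ for all $\rho$, and Eq. (3) gives the claims.

The square lattice needs finer estimates, and we take the positive terms of Eq. (4) first. A site allowed $j$ possible rescuers is safe with probability
$$\phi_j=1-\lambda\int_0^1[1-\lambda X(t)]^j\,dt,\qquad X(t)=\frac{1-(1-t)^4}{4}.$$
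Explicitly,
$$\phi_1=\frac{1+3\rho+\rho^2}{5},\quad \phi_2=\frac{16+15\rho+12\rho^2+2\rho^3}{45},\quad \phi_3=\frac{93+31\rho+51\rho^2+18\rho^3+2\rho^4}{195}. \tag{6}$$

Take $x=(0,0)$ and $y=(1,0)$. The *end sites* $(-1,0)$ and $(2,0)$ may use all three of their outer neighbors as rescuers. The *side site* $(0,1)$ may use $(0,2)$ and the corner $(-1,1)$, and likewise for the other three side sites. A side site is safe without its corner with probability $\phi_1$. It is safe only because of its corner with probability $\delta=\phi_2-\phi_1$, and that corner then cannot rescue the end site. Hence an end site and $i$ specified side sites next to it are all safe with probability $a_i$, where
$$a_0=\phi_3,\qquad a_1=\phi_1\phi_3+\delta\phi_2,\qquad a_2=\phi_1^2\phi_3+2\phi_1\delta\phi_2+\delta^2\phi_1. \tag{7}$$
The left and right halves share only the two bonds from $(0,\pm2)$ to $(1,\pm2)$, and both events increase with these times. The product of their probabilities is therefore a lower bound for their joint probability.

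The two upper side sites are also covered in time if both are clean and the bond between them rings before their six other bonds. Call the upper pair *joined* if this happens although the two sites are not both safe. Define the same for the lower pair. Let $Z$ be the event that both end sites are safe, possibly together with the lower pair being safe, or with its being joined. We claim that
$$P(Z,\ \text{upper pair joined})\ge J\,P(Z),\qquad J=\frac{\lambda^2}{7}-\frac{\lambda^4}{72}. \tag{8}$$

To see this, fix the time $t$ of the joining bond, and condition on the two sites being clean and the six other bonds ringing later. This can only increase the probability of $Z$. Under this conditioning, rescue by both $(0,2)$ and $(1,2)$ has probability
$$\lambda^2(1-t)^5\int_0^1X^2=\tfrac{2}{45}\lambda^2(1-t)^5 .$$
Each of the other three choices of two rescuers has probability $\lambda^2(1-t)^6/25$. These rescues affect $Z$ only by taking corners away from the end sites, so they are no more likely given $Z$. Since $2/45+3/25<1/6$, integration of $\lambda^2(1-t)^6[1-\lambda^2(1-t)^5/6]$ gives Eq. (8).

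Adding the disjoint cases in which each pair is safe or joined, we find
$$r\ge a_2^2+2Ja_1^2+J^2a_0^2=a_2^2+J(a_1^2+Q),\qquad Q=a_1^2+Ja_0^2. \tag{9}$$

For $p_+$ we keep only collisions around an elementary square. Place the collision bond, of time $\tau$, at $(0,0),(1,0)$. Let the other two sites be $(0,-1)$ and $(1,-1)$, left by the walkers at times $t,t'<\tau$. The following conditions force such a collision and prevent any later jump:

- The end sites are safe, and the upper pair is safe or joined.
- The bonds from $(0,-1)$ to $(-1,-1)$ and from $(1,-1)$ to $(2,-1)$ ring after $t$ and $t'$, respectively.
- The two downward bonds lead to impurities or ring after $t$ and $t'$, respectively.

By Harris's inequality these hold with probability at least $Q(1-t)(1-t')(1-\lambda t)(1-\lambda t')$. There are two squares through $e$. In each, the three positions of the collision bond together cover the range $0<t,t'<\tau$ twice. Therefore
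$$p_+\ge4\lambda^2Q\int_0^1d\tau\left[\int_0^\tau(1-t)(1-\lambda t)\,dt\right]^2=\lambda^2Q\left(\frac27+\frac{13\rho}{63}+\frac{13\rho^2}{315}\right). \tag{10}$$

Expanded in powers of $\rho$, the three polynomials in Eq. (7) have nonnegative coefficients. Rounding down gives
$$\begin{aligned}
a_0&\ge0.476+0.158\rho+0.26\rho^2,\\
a_1&\ge0.15+0.274\rho+0.219\rho^2+0.18\rho^3,\\
a_2&\ge0.046+0.167\rho+0.19\rho^2+0.22\rho^3.
\end{aligned}\tag{11}$$
For $\rho\le1/2$ we also have $J\ge0.128-0.23\rho>0$. Multiplying out,
$$\begin{aligned}
Q&\ge0.0514+0.049\rho+0.14\rho^2+0.11\rho^3,\\
r&\ge0.0115+0.015\rho+0.05\rho^2+0.055\rho^3+0.044\rho^4,\\
p_+&\ge0.0146-0.005\rho+0.017\rho^2-0.018\rho^3-0.044\rho^4.
\end{aligned}$$
Hence
$$r+p_+\ge A(\rho)=0.026+0.01\rho+0.067\rho^2+0.037\rho^3,\qquad \rho\le1/2. \tag{12}$$

We turn to $p_-$. The numbers of square-lattice polygons per site of lengths $4,6,\dots,16$ are $1,2,7,28,124,588,2938$ [16]. Multiplication by $n/2$ gives
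$$c_n=2,\ 6,\ 28,\ 140,\ 744,\ 4116,\ 23504,$$
and for larger $n$ we use $c_n\le3^{n-2}$. For $\rho\ge1/2$, Eq. (5) gives $p_-<0.036$, while $r\ge a_2^2>0.041$. Thus $D>0.005$, and Eq. (1) holds in this range.

For $\rho<1/2$ we must use the fact that the surroundings tend to divert the walkers. Fix the cycle, the sites $w,w'$, and the times $t_1<\dots<t_{n+1}$ of the $n+1$ bonds involved. The collision occurs at $t_{n-1}$. Let $w'$ be the site reached at $t_{n+1}$, and let $S$ consist of the cycle, $w$ and $w'$. Give each site of $S$ a *deadline*:

- The $n-2$ cycle sites off the collision bond get the times $t_1,\dots,t_{n-2}$ at which a walker leaves them.
- The two ends of the collision bond and $w$ get $t_n$.
- The site $w'$ gets $t_{n+1}$.

Before its deadline, a site $u\in S$ is free or carries a walker. If a bond from $u$ to a clean site $v\notin S$ rings before that deadline, $v$ must therefore be covered already. The partner of $v$ lies outside $S$. Indeed, the dimers at cycle sites lie on the cycle, $w$ and $w'$ are free until their deadlines, and no neighbor of $w'$ is adjacent to $w$.

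Select some bonds leaving $S$, at most two at each outer site, and let $W$ be the set of their outer ends. A necessary condition is that the clean sites of $W$ with a selected bond ringing before its deadline have *distinct* clean neighbors outside $S$, each reached by a still earlier bond.

Fix all the times. The condition for the sites of $W$ on one sublattice is decreasing in the cleanliness of that sublattice and increasing in that of the other. Harris's inequality thus separates the two sublattices, and the van den Berg–Kesten inequality separates the sites on each. After averaging over the times of the selected bonds, the probability is at most the product over $v\in W$ of the means of
$$F_v=\rho+\lambda\prod_i[1-\min(\tau_i,m_v)]. \tag{13}$$
Here the $\tau_i$ are the deadlines of the selected bonds at $v$. The variable $m_v$ is the first time a bond from $v$ to a clean site outside $S$ rings, or 1 if there is none. Each mean is taken separately over the cleanliness of the neighbors of $v$.

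Every remaining time enters at most two factors. We can therefore average over times that enter only one factor, and then apply Finner's and Jensen's inequalities. Adding fictitious outer bonds only increases $F_v$. For a deadline $\tau$, write
$$s=1-\lambda\tau,\qquad h(\tau)=\frac{3s^4+2s^6}{7}.$$

A site with one selected bond may be given three outer bonds, so that $P(m_v>t)=(1-\lambda t)^3$. Then
$$EF_v^2=\tfrac35+\tfrac25s^5\le\tfrac35(1+h). \tag{14}$$
If at most two of its neighbors are in $W$, we first average over a bond not leading to $W$. This replaces $F_v$ by $\{1+[1-\lambda\min(\tau,m)]^2\}/2$, where $P(m>t)=(1-\lambda t)^2$. The mean square becomes
$$G=\tfrac7{12}+\tfrac14s^4+\tfrac16s^6=\tfrac7{12}(1+h). \tag{15}$$

For a site with two selected bonds, the Cauchy–Schwarz inequality reduces the estimate to equal deadlines. Since $\rho+\lambda(1-t)^2\ge(1-\lambda t)^2$ and $1-t=(1-\lambda t)-\rho t$,
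$$EF_v^2\le1-4\lambda\int_0^\tau(1-t)(1-\lambda t)^4dt\le\frac13+\frac23s^6+\frac{2\rho}{15\lambda}\le\kappa G^2,\qquad \kappa=1+\frac{2\rho}{5\lambda}. \tag{16}$$
The last step uses $G\ge7/12$ and $G^2-\frac13\ge\frac23s^6$. The latter follows from the weighted arithmetic–geometric mean inequality, because $G^2-\frac13$ has nonnegative coefficients, with value $\frac23$ and derivative 4 at $s=1$.

In sum, each selected bond supplies a factor $[\gamma(1+h(\tau))]^{1/2}$, and each site with two selected bonds costs a further factor $\kappa^{1/2}$. We can always take $\gamma=3/5$. We can take $\gamma=7/12$ when every site with one selected bond has at most two neighbors in $W$.

Since $h$ decreases, deadlines may be lowered. At most two bonds have each of the deadlines $t_1,\dots,t_{n-2}$. Thus $2j$ selected bonds supply at most $\gamma^j\prod_{i\le j}[1+h(t_i)]$ when $j\le n$. This also holds for $j=n+1$ if two of the bonds start at $w'$.

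To integrate over the times, put
$$\alpha(t)=\lambda\int_0^t(1+h)\le\lambda t+0.127,\qquad \ell=\lambda+0.127,\qquad L=1.127,$$
where we used $3/35+2/49<0.127$. Changing variables to $\alpha_i=\alpha(t_i)\in[0,\ell]$ gives
$$\lambda^n\int_{t_1<\dots<t_{n+1}}\prod_{i=1}^{n+1}[1+h(t_i)]\,dt_i\le\frac{\ell^{n+1}}{\lambda\,(n+1)!}. \tag{17}$$
For $n=4$ and $n=6$ we select all bonds leaving $S$. Here $S$ is a rectangle with two pendant sites. For each singly attached site of $W$, the neighbor directly away from $S$ is not in $W$, so $\gamma=7/12$.

For $n=4$ there are four choices of the two final jumps, each with counting factor $c_4\,2^3/5!=2/15$. In one choice $w$ and $w'$ are adjacent. Then ten bonds lead to ten distinct sites, and the bond $ww'$ must ring after $t_4$. This has probability $1-t_4\le(\ell-\alpha_4)/\lambda$. The mean of $\ell-\alpha_4$ over five ordered uniform points of $[0,\ell]$ is $\ell/3$. The contribution is at most
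$$\frac{2\gamma^5\ell^6}{45\lambda^2}\le\frac{0.00301\,\ell^6}{\lambda^2}. \tag{18}$$

In the other three choices there are twelve bonds, five with deadline $t_4$ and three with deadline $t_5$, and two doubly attached sites. The integrand of Eq. (17) is then multiplied by at most $\kappa\gamma^6\{1+[h(t_4)+h(t_5)]/2\}$. In the correction term we use $s\le L-\alpha$ and extend the integration to $[0,L]$. This adds at most $L^9/98+4L^{11}/1617<0.04$ to $\ell^5$. The contribution is at most
$$\frac{2\kappa\gamma^6(\ell^5+0.04)}{5\lambda}\le\frac{0.0158\,\kappa(\ell^5+0.04)}{\lambda}. \tag{19}$$

For $n=6$ the cycle bounds a $2\times3$ block of sites, and the six cycles through $e$ place $e$ once in each position. Summed over the six possible collision bonds, there are ten choices of $\{w,w'\}$ with fourteen outgoing bonds and six choices with twelve. Each occurs with $2^5$ time orders in all, and at most five sites are doubly attached. The contribution is at most
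$$\frac{2^5}{7!}(10\gamma^7+6\gamma^6)\frac{\kappa^{5/2}\ell^7}{\lambda}\le\frac{0.003\,\kappa^{5/2}\ell^7}{\lambda}. \tag{20}$$

For $n\ge8$, $S$ has at least ten sites, so its numbers of rows and columns add up to at least seven. Each row and column has two outermost bonds leaving $S$. Select fourteen of these, including one on each side of the bounding rectangle. An outer site receives at most one horizontal and one vertical bond. Four sites receive only one, so at most five receive two. With $\gamma=3/5$ and the values of $c_n$ above, the contribution is at most
$$\left(\frac35\right)^7\frac{\kappa^{5/2}\ell^9}{\lambda}\sum_{n\ge8}\frac{c_n2^{n+1}L^{n-8}}{(n+1)!}\le\frac{0.0015\,\kappa^{5/2}\ell^9}{\lambda}. \tag{21}$$
Here the terms $n=8,10,12$ of the sum are below $0.0396$, $0.0092$ and $0.0016$, and the rest total less than $0.001$.

Let $B(\rho)$ be the sum of the right sides of Eqs. (18)–(21), so that $p_-\le B$. For $\lambda\ge1/2$, the logarithmic derivatives of $\kappa$, $\ell$ and $\ell^5+0.04$ with respect to $\ln\lambda$ are at least $-4/7$, $0.79$ and $2.7$. Hence every term of $B$ increases with $\lambda$, and $A-B$ increases with $\rho$ on $[0,1/2]$.

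The bound $A-B$ is negative near $\rho=0$, but Eq. (1) requires only a weighted integral of it. With $\xi=\rho/\lambda$ we have $(1-2\rho)/\lambda=1-\xi$, and
$$(1-\xi)/\lambda\le1,\qquad(1-\xi)\kappa\le1-0.6\rho-\rho^2,\qquad(1-\xi)\kappa^{5/2}\le1 .$$
The integrals over $0\le\rho\le1/2$ of $\ell^6$, $(1-0.6\rho-\rho^2)(\ell^5+0.04)$, $\ell^7$ and $\ell^9$ are below $0.3245$, $0.3055$, $0.3224$ and $0.3297$. Therefore
$$\int_0^{1/2}(1-2\rho)B\,d\rho<0.0073,\qquad\int_0^{1/2}(1-2\rho)A\,d\rho>0.0077. \tag{22}$$
The mean of $A-B$ over $[0,1/2]$ with weight $1-2\rho$ thus exceeds $0.0016$. By monotonicity, so does its mean over any interval $[\rho,1/2]$. Equations (3) and (4) now give
$$\theta(\rho)-\theta(1/2)\ge\int_\rho^{1/2}(1-2\rho')(A-B)\,d\rho'\ge0.0016\,(1/2-\rho)^2,$$
which completes the proof of (ii).

Finally we consider the chain with arbitrary lengths. Let $U_m$ be the mean number of sites that $k$-mers leave empty in a gap of $m$ sites. Then $U_m=m$ for $m<k$, and conditioning on the first deposition gives the usual recursion
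$$(n+1)U_{n+k}=2\sum_{i=0}^nU_i. \tag{23}$$
Let the impurities be deposited for a time $t_0$, at unit rate per position, and put $\zeta=e^{-t_0}$. This variable decreases from 1 to 0 as $\rho$ grows. The probability that $m\ge k'$ consecutive sites are empty is proportional to $\zeta^m$ [1,3], and hence so is the density of gaps of length $m\ge k'$.

A gap of $n+k'$ sites receives an impurity at rate $n+1$. By Eq. (23), this changes its mean final number of empty sites from $U_{n+k'}$ to $U_{n+k}$. Dividing $d\theta/dt_0$ by $d\rho/dt_0$, we obtain
$$k'\frac{d\theta}{d\rho}=-(1-\zeta)^3\sum_{j\ge0}C_j\zeta^j,\qquad C_j=\sum_{n=0}^j(n+1)(U_{n+k}-U_{n+k'}). \tag{24}$$

To find the signs of the $C_j$, we write the increments $\Delta_m=U_{m+1}-U_m$ as averages of earlier ones, in the spirit of Dvoretzky and Robbins [17]. Equation (23) gives
$$d_\mu\equiv\mu(\mu+1)\Delta_{\mu+k-1}=2\sum_{i=1}^\mu i\,\Delta_{i-1}. \tag{25}$$
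Hence $\Delta_m=1$ for $m\le2k-2$, except that $\Delta_{k-1}=1-k$. For $k\le\mu\le2k-1$ we have $d_\mu=\mu(\mu+1)-2k^2$.

The negative increments in this last range have $\mu<\sqrt2k$. Their absolute values telescope to $3k-M-2k^2/M$ for some integer $M$, which is at most $(3-2\sqrt2)k$. Denoting a sum over these increments by a prime,
$${\sum}'(m+1)|\Delta_m|\le(\sqrt2-1)k^2,\qquad{\sum}'m|\Delta_m|\le\frac{k(k-1)}2. \tag{26}$$
The second bound follows from the first for $k\ge6$. For $k=2,3,4,5$ its left side is $1$, $5/2$, $71/15$ and $166/21$. Since $d_{2k-1}=2k^2-2k>2(\sqrt2-1)k^2$, induction in Eq. (25) shows that $d_\mu>0$ for all $\mu\ge2k-1$. There are thus no further negative increments.

Suppose that $b=k-k'>0$. The difference $U_{n+k}-U_{n+k'}$ equals $-k'$ for $n<b$, and equals $b$ for $b\le n<k$. So $C_j$ starts negative, decreases, and then rises to $C_{k-1}=kk'b/2$.

For $j\ge k$ put $\beta=\min(b,j-k+1)$, and expand the terms of $C_j$ with $n\ge k$ in increments. The increments with $m\le2k-2$ contribute at least
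$$k\sum_{i=0}^{\beta-1}(b-1-i)\ge k\beta(b-1)/2 .$$
Each negative $\Delta_m$ occurs at most $\beta$ times, with weight $n+1\le m$. By Eq. (26),
$$C_j\ge\tfrac12\beta k\,[k'+(b-1)-(k-1)]=0 .$$
Thus $C_j<0$ below some index $j_0\ge1$ and $C_j\ge0$ from there on. Moreover $C_j$ increases strictly for large $j$. The function $\zeta^{-j_0}\sum C_j\zeta^j$ therefore increases strictly from $-\infty$ to $+\infty$ on $(0,1)$. By Eq. (24), $d\theta/d\rho$ changes sign exactly once as $\rho$ grows, from negative to positive.

Suppose instead that $k'>k$, and put $T_i=i(i+1)/2$ for $i\ge0$ and $T_i=0$ otherwise. Collecting the coefficient of each increment gives
$$-C_j=\sum_{\mu\ge1}\frac{\max\{0,\;T_{\min(\mu,j+1)}-T_{\mu-k'+k}\}}{2T_\mu}\,d_\mu. \tag{27}$$
The weights are nonincreasing in $\mu$ and eventually vanish. The partial sums of the $d_\mu$ are nonnegative. This needs checking only for $k\le M\le2k$, where
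$$\sum_{\mu<M}d_\mu=\frac{M^3-M}{3}-2k^2(M-k)\ge\left(2-\frac{4\sqrt2}{3}\right)k^3-\frac{2k}{3}.$$
The right side is positive for $k\ge3$, and for $k=2$ the three sums are $2,0,4$. Summation by parts gives $C_j\le0$ for all $j$. The inequality is strict for large $j$, where $C_j$ decreases strictly. Hence $d\theta/d\rho>0$, and (iii) is proved.

In summary, the density $\rho=1/2$ found for dimers on the chain is a stationary point of the jamming limit on every regular lattice. It is the unique global minimum on the square and honeycomb lattices. On the chain, the minimum reported in Ref. [3] exists exactly when the impurities are shorter than the particles, and it is then unique. We have not shown that $\theta$ is monotone on all of $[0,1/2]$ for the square lattice, nor that the stationary point is a minimum on the triangular or simple cubic lattice.

---

[1] J. W. Evans, Rev. Mod. Phys. **65**, 1281 (1993).

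[2] E. Ben-Naim and P. L. Krapivsky, J. Phys. A **27**, 3575 (1994).

[3] J. W. Lee, Phys. Rev. E **55**, 3731 (1997); cond-mat/9701167.

[4] R. Pastor-Satorras and J. M. Rubí, cond-mat/0006189.

[5] G. Palacios, A. M. S. Macêdo, S. Kundu, and M. A. F. Gomes, arXiv:2404.05080.

[6] S. N. Majumdar and V. Privman, J. Phys. A **26**, L743 (1993).

[7] J. W. Evans and R. S. Nord, J. Stat. Phys. **38**, 681 (1985).

[8] D. Milošević and N. M. Švrakić, J. Phys. A **26**, L1061 (1993).

[9] J. W. Lee, J. Phys. A **29**, 33 (1996).

[10] Y. Y. Tarasevich, V. V. Laptev, N. V. Vygornitskii, and N. I. Lebovka, Phys. Rev. E **91**, 012109 (2015).

[11] T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960).

[12] J. van den Berg and H. Kesten, J. Appl. Probab. **22**, 556 (1985).

[13] H. Finner, Ann. Probab. **20**, 1893 (1992).

[14] M. D. Penrose and A. Sudbury, Ann. Appl. Probab. **15**, 853 (2005).

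[15] See M. Derakhshan and T. Yu, arXiv:2604.00331, Sec. 4.1, and references therein.

[16] I. G. Enting, J. Phys. A **13**, 3713 (1980).

[17] A. Dvoretzky and H. Robbins, Publ. Math. Inst. Hung. Acad. Sci. **9**, 209 (1964).
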